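# Boundary term, Witten triads and positivity of energy with momentum and angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brown–York boundary term is studied with unit lapse and with a shift equal to an arbitrary Killing vector $Y$ of the Euclidean reference space. For maximal data obeying the dominant energy condition, and for a somewhat larger class, the momentum along $Y$ is shown to be at most $s$ times the energy whenever $s>\max|Y|$. The error is quadratic in the deviation of the boundary data from flat data. No symmetry is assumed, and the interior field may be arbitrarily strong. Møller's bound of angular momentum by radius times energy thus holds in general relativity with its sharp constant, up to this error. Two examples show that the threshold cannot be lowered and that the error term cannot be removed.

## I. Introduction

The gravitational field has no local energy density, yet the total energy of an isolated system is positive [1,2]. This has led to a long search for quasilocal energies, which are attached to the two-surface bounding a finite region. In the approach of Brown and York [3], the energy, momentum and angular momentum are the values of one Hamiltonian boundary term for different lapses and shifts.

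Shi and Tam [4] proved positivity of this term for unit lapse and zero shift. The theorems of Liu–Yau and Wang–Yau [5], recently extended by Chow [6], cover observers generated by a time translation of the reference space. None of them gives information about angular momentum.

Chee, Zhang and Guo [7] proposed to bring momentum and angular momentum into the positivity proof by choosing a nonzero shift and using all the bilinears of a Witten spinor. Their shift is longer than their lapse, and their final formula retains surface integrals whose sign is not determined. The question they raise is a natural one: for which shifts is the boundary term positive?

Any answer must involve the size of the region, since the ADM energy alone does not restrict the ADM angular momentum [8]. In special relativity, matter within distance $a$ of an axis obeys $|J|\le aE$, a bound going back to Møller [9]. Dain [10] proposed such an inequality for gravitating bodies. Versions have been proved under axial symmetry [11,12]. For the Brown–York energy, Alaee, Khuri and Yau [12] treat maximal axisymmetric data and obtain a constant that depends on the interior.

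Without symmetry, spinor methods bound the angular momentum when a length is supplied by a negative cosmological constant or by a hyperboloidal slice [13], or when the energy condition is modified [14]. Inequalities of Møller's type, with a small unspecified constant, also occur as sufficient conditions for gluing near Minkowski space [15].

In this paper we prove that the Brown–York energy $E$ and the momentum $P(Y)$ along any Euclidean Killing vector $Y$ satisfy

$$|P(Y)|\le sE+C\varepsilon^2\qquad\text{for every } s>\max|Y| . \tag{1}$$

Here $\varepsilon$ measures the boundary data only, and $C$ does not depend on the interior. The hypotheses are given in Sec. II. To our knowledge, this is the first inequality of Møller's type in general relativity that has the sharp constant and needs neither symmetry nor a weak interior field.

The proof uses the triad of a Witten spinor, due to Nester and Frauendiener [16], and the harmonic coordinates of Bray, Kazaras, Khuri and Stern [17]. The set where these two disagree is controlled by the level set method of Dong and Song [18]. We then pass to a limit consisting of a linearized wave and a positive remainder, in the spirit of Burnett and of Green and Wald [19]. A linearized wave has a spin term in its angular momentum [20], which has no sign. The estimate that controls this term appears to be new.

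The paper is arranged as follows. Sec. II defines the boundary term and reduces (1) to an asymptotically flat problem. Sec. III derives Witten identities with variable coefficients. Sec. IV compares the triad with harmonic coordinates, and Sec. V treats the linearized field. The boundary integral is estimated in Sec. VI. Sec. VII gives the two examples, and Sec. VIII contains conclusions and remarks.

## II. The Hamiltonian boundary term

Let $B\subset\mathbb R^3$ be a compact convex body whose boundary is smooth and has positive Gauss curvature. Let $y^a$ be Cartesian coordinates. We consider smooth data $(\Sigma,g,K)$, where $\Sigma$ is compact, connected and oriented, and $H_2(\Sigma;\mathbb Z)=0$. For instance, $\Sigma$ may be a ball. The boundary $S=\partial\Sigma$ is identified isometrically with $\partial B$.

Put $p=K-(\operatorname{tr}K)g$. We assume that

$$R\ge|K|^2+2|\operatorname{div}p| . \tag{2}$$

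In terms of the matter energy and momentum densities, this reads $\varrho\ge|\mathbf j|+(\operatorname{tr}K)^2/16\pi$. On a maximal slice it is exactly the dominant energy condition.

Let $Y_a=v_a+\Lambda_{ab}y^b$, with $\Lambda$ skew, be a Killing vector of $\mathbb R^3$. It is carried to $S$ by identifying the tangent planes and the outward unit normals $\nu$. Let $H$ and $H_0$ be the mean curvatures of $S$ and $\partial B$. The boundary term with unit lapse and shift $Y$ is $E-P(Y)$, where

$$E=\frac1{8\pi}\oint_S(H_0-H)\,dA,\qquad P(Y)=\frac1{8\pi}\oint_Sp(\nu,Y)\,dA . \tag{3}$$

The deviation of the boundary data from flat data is measured by

$$\varepsilon=\|H-H_0\|_{C^3(S)}+\|p(\nu,\cdot)\|_{L^2(S)} . \tag{4}$$

Replacing $Y$ by $\pm Y/s$, we see that (1) follows from

$$P(Y)\le E+C\varepsilon^2\qquad\text{when }\max_B|Y|<1 . \tag{5}$$

Since $|E|+|P(Y)|\le C\varepsilon$, it is enough to consider small $\varepsilon>0$.

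We shall deduce (5) from a statement about a smooth, complete, asymptotically flat manifold $M=\Sigma\cup X$, with integrable $R\ge0$ and ADM mass $m$. The exterior $X$ is identified with the closure of $\mathbb R^3\setminus B$ by the asymptotic coordinates $y$. The tensor $K$ is given on $\Sigma$, where it obeys (2), and is set to zero on $X$. We call these data *$\varepsilon$-admissible* if

$$\|g-\delta\|_{L^\infty(X)}+\|\partial g\|_{L^2(X)}+\|\partial g\|_{L^3(X)}+\|p(\nu,\cdot)\|_{L^2(S)}\le\varepsilon . \tag{6}$$

The statement is that, if $\max_B|Y|<1$ and $\varepsilon$ is small, all $\varepsilon$-admissible data satisfy

$$\oint_Sp(\nu,Y)\,dA\le8\pi m+C\varepsilon^2 . \tag{7}$$

In (7), $Y$ is the vector field $Y^a\partial/\partial y^a$ on $X$.

To see that (7) implies (5), write the flat exterior metric as $dr^2+\gamma_r$, where $r$ is the distance from $B$. Let $H_r$, $R_r$ and $\Delta_r$ be the mean curvature, scalar curvature and Laplacian of the level sets of $r$. Shi and Tam [4] solve

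$$2H_r\,\partial_ru=2u^2\Delta_ru+(u-u^3)R_r,\qquad u|_{r=0}=H_0/H .$$

They show that $g_+=u^2dr^2+\gamma_r$ is scalar flat and asymptotically flat, that it induces the mean curvature $H$ on $S$, and that its mass is at most $E$.

The function $u-1$ obeys a linear equation with the negative zeroth order coefficient $-u(1+u)R_r/2H_r$. Also $R_r/H_r=r^{-1}+O(r^{-2})$ for large $r$. The maximum principle, followed by Hölder and Schauder estimates in the time $\log(1+r)$ as in Lemma 2.5 of [4], gives

$$|u-1|+(1+r)|\partial u|\le C\varepsilon(1+r)^{-3/4}.$$

Thus (6) holds with $C\varepsilon$ in place of $\varepsilon$. The two meanings of $Y$ on $S$ differ by $O(\varepsilon)$, which changes $P(Y)$ by $O(\varepsilon^2)$.

It remains to smooth the corner at $S$, which we do by a variant of Miao's method [21]. In this step the constant $C'$ may depend on the particular data. In Gaussian coordinates the interior and exterior metrics are $dt^2+\gamma_\mp(t)$. Extend $\gamma_-$ smoothly to $t>0$. On $0\le t\le d$ use the metric determined by

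$$\gamma=\gamma_++\chi(t/d)(\gamma_--\gamma_+),$$

where the cutoff $\chi$ equals one near $0$ and vanishes near $1$. The mean curvatures agree, so the trace of $\gamma_--\gamma_+$ is $O(t^2)$ and that of its $t$-derivative is $O(t)$. Second $t$-derivatives enter the scalar curvature only through their trace. Hence the new metric $g_d$ is uniformly Lipschitz, and its scalar curvature $R_d$ stays bounded as $d\to0$.

Choose $\alpha>0$ small, then $c\ll\alpha$, and then $d$ small. Solve

$$-8\Delta_{g_d}\phi=\sigma_d+c\chi_0,\qquad\phi\to1\text{ at infinity}.$$

Here $\chi_0\ge0$ has compact support and equals one on $\Sigma$. The function $\sigma_d\ge2\max(-R_d,0)$ is smooth, uniformly bounded and supported in $|t|\le2d$. Then $\phi\ge1$. By elliptic $L^q$ estimates, $\phi-1$ is at most $C'c$ in $C^1$ and in the norms of (6).

Set $\hat g=\phi^4g_d$ and $\hat K=(1-\alpha)K$. The metric $\hat g$ has nonnegative scalar curvature and mass at most $E+C'c$. On $\Sigma$,

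$$\hat R-|\hat K|^2-2|\widehat{\operatorname{div}}\,\hat p|\ge\alpha\phi^{-4}|K|^2+c\phi^{-5}-C'c|K|\ge0 .$$

So these data are $C\varepsilon$-admissible. Applying (7) and letting $\alpha\to0$ gives (5).

From now on we work with $\varepsilon$-admissible data and put

$$\lambda^2=m+\varepsilon^2 .$$

Constants depend only on $B$, $Y$ and the indicated sets or test functions.

## III. The extended Witten identities

Let $\psi$ be the harmonic spinor on $M$ that tends to a constant unit spinor, and put $N=|\psi|^2$. Witten's identity [2] is

$$\Delta N=2|\nabla\psi|^2+\tfrac12RN,\qquad\int_M\Delta N\,dV=8\pi m . \tag{8}$$

The maximum principle gives $N\le1$.

The spinor bundle has three parallel complex structures $I_a$, which obey the quaternion relations and commute with Clifford multiplication. They define the one-forms

$$\theta^a(V)=\operatorname{Re}\langle V\cdot\psi,I_a\psi\rangle .$$

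These are the bilinears of the spinor with itself and with its conjugate that are used in [7]. They satisfy [16]

$$\langle\theta^a,\theta^b\rangle=N^2\delta^{ab},\qquad\operatorname{div}\theta^a=0 . \tag{9}$$

The second equation follows at once from the Dirac equation. We normalize so that $\theta^a\to dy^a$ at infinity.

Where $N>0$, let $e_a$ be the orthonormal frame dual to $\theta^a/N$. Write

$$(\nabla_{e_i}\theta^a)(e_b)=NL_{iab},\qquad L_{iab}=b_i\delta_{ab}+\omega_{iab},$$

where $b=d\log N$ and $\omega_{iab}=-\omega_{iba}$ is the connection form. The spinor $\psi/\sqrt N$ is constant in this frame, so

$$4|\nabla\psi|^2=N\|L\|^2,\qquad\|L\|^2:=|b|^2+\tfrac12|\omega|^2 .$$

Both $\nabla\theta^a$ and $dN$ vanish at the zeros of $N$. From (2), (8) and $N\le1$ we obtain

$$\int_M\Big(|dN|^2+\sum_a|\nabla\theta^a|^2+N\|L\|^2+N|K|^2\Big)dV+\int_\Sigma N|\operatorname{div}p|\,dV\le Cm . \tag{10}$$

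We now allow the coefficients of the bilinears to vary. Let $x:M\to\mathbb R^3$ be a smooth map and $\varphi$ a vector field on $\mathbb R^3$. By the divergence theorem and (9),

$$\oint_S\varphi_a(x)\,p(\nu,\theta^a)\,dA=\int_\Sigma\Big\{\varphi_a(x)\big[(\operatorname{div}p)(\theta^a)+K\cdot\nabla\theta^a\big]+\partial_b\varphi_a(x)\,p(dx^b,\theta^a)\Big\}dV . \tag{11}$$

Take $\varphi=Y$ and suppose that $|Y(x)|\le1$ on $\Sigma$. Subtracting (11) from (8) and using (2), we find

$$8\pi m-\oint_SY_a(x)\,p(\nu,\theta^a)\,dA\ \ge\ \int_{\{N>0\}}NF\,dV-T, \tag{12}$$

where

$$F=\tfrac12|K|^2+\tfrac12\|L\|^2-K_{ib}\hat Y_a(x)L_{iab},\qquad T=\int_\Sigma\Lambda_{ab}\,p(dx^b,\theta^a)\,dV,$$

and $\hat Y=Y/\max(1,|Y|)$.

A skew $3\times3$ matrix has operator norm $1/\sqrt2$ times its Euclidean norm. Therefore $\sum_{i,b}(\hat Y_aL_{iab})^2\le\|L\|^2$, and **$F$ is a nonnegative quadratic form in $(K,L)$**. The spin term $T$ has no sign. It would vanish if $dx^a=\theta^a$, and we next choose $x$ so that this is nearly true.

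## IV. The harmonic coordinates

Let $x^a$ be the harmonic function on $M$ asymptotic to $y^a$. Since $H_2(M;\mathbb Z)=0$ and $R\ge0$, the mass formula of [17] gives

$$\int_M\frac{|\nabla^2x^a|^2}{|dx^a|}\,dV\le16\pi m . \tag{13}$$

The map $x$ is proper. It takes a neighbourhood of infinity diffeomorphically onto the complement of a ball, and $dx^a\to dy^a$ there. In this section $\lambda$ is assumed small.

### A. The exterior

Let $\beta$ be either $\theta^a$ or $dx^a/|dx^a|^{1/2}$. By (10) and (13), $\|\nabla\beta\|_{L^2}\le C\lambda$. The Sobolev inequality on $X$, together with (6), gives

$$\|\beta-dy^a\|_{L^6(X)}\le C\|\partial\beta\|_{L^2(X)}\le C\lambda+C\varepsilon\|\beta-dy^a\|_{L^6(X)} .$$

The last norm is finite by asymptotic flatness, so it can be absorbed.

Translate $x$ so that $x-y$ has zero mean on a fixed collar of $S$ in $X$. For every bounded $U\subset X$ we then have

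$$\|\theta^a-dy^a\|_{L^6(X)}+\|dx-dy\|_{L^3(U)}+\|x-y\|_{H^1(U)}\le C_U\lambda . \tag{14}$$

By the trace theorem, $\theta^a-dy^a$ and $x-y$ are $O(\lambda)$ in $L^2(S)$. Hence

$$\Big|\oint_Sp(\nu,Y)\,dA-\oint_SY_a(x)\,p(\nu,\theta^a)\,dA\Big|\le C\varepsilon\lambda . \tag{15}$$

The difference $x-y$ solves a uniformly elliptic equation in divergence form, whose source is the divergence of a field of size $O(\varepsilon)$. The De Giorgi estimate therefore gives $|x-y|\le C_U\lambda$ on each compact set $U$ in the interior of $X$. Apply the maximum principle inside the surface $\operatorname{dist}(y,B)=r$, and use the convexity of $B$. We obtain

$$\operatorname{dist}(x,B)\le r+C_r\lambda\quad\text{on }\Sigma,\qquad\text{for every }r>0 . \tag{16}$$

### B. The exceptional set

The following argument adapts that of Dong and Song [18]. Put

$$\Phi^{ab}=\langle dx^a,\theta^b\rangle,\qquad f=\big(|\Phi-I|^2+(N-1)^2\big)^{1/2},\qquad c_0=\tfrac1{10}.$$

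The function $f$ tends to zero at infinity. On $\{f\le c_0\}$ the map $x$ is a local diffeomorphism whose differential has singular values in $[\frac12,2]$. By (10) and (13),

$$\int_{\{f\le c_0\}}\big(|\nabla\Phi|^2+|dN|^2\big)dV\le C\lambda^2 . \tag{17}$$

For a regular value $t\in(0,c_0)$, let $A(t)$ be the area of $\{f=t\}$. Let $\mu_t(z)$ be the number of preimages of $z\in\mathbb R^3$ in $\{f<t\}$. This function is integer valued and equals one near infinity. By the divergence theorem its total variation is at most $CA(t)$. The Sobolev inequality for functions of bounded variation gives

$$\int_{\mathbb R^3}|\mu_t-1|\le\int_{\mathbb R^3}|\mu_t-1|^{3/2}\le CA(t)^{3/2}. \tag{18}$$

Fix $0<t\le c_0/2$, and let $V(r)$ be the volume of $\{|f-t|<r\}$ for $0<r\le t/2$. Suppose $r<r'$. By the coarea formula and (17), there are regular values $t_-\in(t-r',t-r)$ and $t_+\in(t+r,t+r')$ with

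$$A(t_\pm)\le\frac{C\lambda V(r')^{1/2}}{r'-r}.$$

The area formula, (18) and Young's inequality then give

$$V(r)\le C\int(\mu_{t_+}-\mu_{t_-})\le\frac{C\lambda^{3/2}V(r')^{3/4}}{(r'-r)^{3/2}}\le\tfrac12V(r')+\frac{C\lambda^6}{(r'-r)^6}.$$

Since $V$ is bounded, the standard iteration lemma [22] removes the term $\frac12V(r')$ and yields $V(t/4)\le C\lambda^6t^{-6}$. Summing over a geometric sequence of values of $t$, we get

$$\operatorname{Vol}\{t\le f\le c_0/2\}\le C\lambda^6t^{-6}. \tag{19}$$

One more use of the coarea formula gives a regular value $t_*\in(c_0/4,c_0/2)$ with $A(t_*)\le C\lambda^4$. Put $G=\{f<t_*\}$ and $D=M\setminus G$. Let $G'$ consist of the points of $G$ whose image has only one preimage in $G$. By (18),

$$\operatorname{Area}(\partial G)\le C\lambda^4,\qquad\operatorname{Vol}(G\setminus G')+|\mathbb R^3\setminus x(G')|\le C\lambda^6 . \tag{20}$$

The volume of the compact set $D$ is not controlled, but the Dirichlet energy of $x$ on it is. Integrate

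$$\Delta\sqrt{1+(x^a)^2}=\big(1+(x^a)^2\big)^{-3/2}|dx^a|^2$$

over $D$. Since $|dx^a|\le2$ on $\partial D$, we find

$$\int_{D\cap\{|x|\le r\}}|dx|^2\,dV\le C_r\lambda^4 . \tag{21}$$

### C. The spin term

On $G$ define $\xi$ and $n$ by

$$\theta^a=(\delta_{ab}+\lambda\xi_{ab})\,dx^b,\qquad N=1+\lambda n .$$

Then $I+\lambda\xi=N^2\Phi^{-1}$ and $|\xi|+|n|\le Cf/\lambda$. By (17) and (19),

$$\int_G\big(|\nabla\xi|^2+|\nabla n|^2\big)dV\le C,\qquad\operatorname{Vol}\{|\xi|+|n|>\tau\}\le C\tau^{-6}\quad(\tau>0). \tag{22}$$

The part of $T$ over $D$ is $O(\lambda^3)$, by (10), (16) and (21). On $G$ we use $\Lambda_{ab}\,p(\theta^b,\theta^a)=0$, and the part over $G\setminus G'$ is $O(\lambda^4)$ by (20). Thus

$$T=-\lambda\int_{G'\cap\Sigma}\Lambda_{ab}\,\xi_{bc}\,p(dx^c,\theta^a)\,dV+O(\lambda^3). \tag{23}$$

The volume of $G'\cap\Sigma$ is bounded, by (16). It follows from (10) and (22) that

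$$|T|\le C\lambda^2 . \tag{24}$$

## V. The linearized field

Let $\dot H^1$ denote the functions in $L^6(\mathbb R^3)$ with gradient in $L^2$. Suppose that $|Y|\le1$ on $B$, and let $k$ and $h$ be symmetric tensors on $\mathbb R^3$ with the following properties:

* $k\in L^2$ is supported in $B$, and $\operatorname{div}k=d\operatorname{tr}k$;
* $h\in\dot H^1$ is transverse and traceless, and $\Delta h=0$ outside $B$.

We shall show that

$$\Big|\int k\cdot\mathcal L_Yh\Big|\le\|k\|_{L^2}\|\partial h\|_{L^2}. \tag{25}$$

Choose cylindrical coordinates $(\rho,\varphi,z)$ in which $Y=v\,\partial_z+\Omega\,\partial_\varphi$. With $a=\max_B\rho$ we have $v^2+\Omega^2a^2\le1$.

Decompose the tensors into eigenmodes $\mathcal L_{\partial_\varphi}=il$. Each mode obeys the same equations, with $B$ replaced by a compact piece of the cylinder $\rho\le a$. The modes are orthogonal, so it is enough to treat one of them. Write the wave vector as $(q\,e_\rho,\kappa)$, with $q\ge0$, and put $w^2=q^2+\kappa^2$. On the mode $l$, the operator $\mathcal L_Y$ is multiplication by $i(v\kappa+\Omega l)$, and

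$$(v\kappa+\Omega l)^2\le\kappa^2+l^2/a^2 . \tag{26}$$

Consider first a scalar $u\in\dot H^1$ of mode $l$ whose *transverse* Laplacian $\Delta_\perp u$ vanishes for $\rho>a$. For almost every $\kappa$, its Fourier transform $u_\kappa$ in $z$ belongs to $H^1(\mathbb R^2)$ and is harmonic for $\rho>a$. So it equals $c\,\rho^{-|l|}e^{il\varphi}$ there. Square integrability forces $c=0$ if $|l|\le1$. If $|l|\ge2$, then

$$\frac{l^2}{a^2}\int_{\rho>a}|u_\kappa|^2=\frac{|l|}{2|l|-2}\int_{\rho>a}|\nabla_\perp u_\kappa|^2\le\int_{\rho>a}|\nabla_\perp u_\kappa|^2 .$$

For $\rho\le a$ the angular derivative alone gives $|\nabla_\perp u_\kappa|^2\ge l^2|u_\kappa|^2/a^2$. Together with (26), this proves

$$\|(v\kappa+\Omega l)\hat u\|_{L^2}\le\|w\hat u\|_{L^2}. \tag{27}$$

Now let $e_\varphi$ and $e_\vartheta=(\kappa e_\rho-qe_z)/w$ be the unit vectors orthogonal to the wave vector. The two polarizations are

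$$\mathsf E_+=\frac{e_\vartheta e_\vartheta-e_\varphi e_\varphi}{\sqrt2},\qquad\mathsf E_\times=\frac{e_\vartheta e_\varphi+e_\varphi e_\vartheta}{\sqrt2}.$$

They are equivariant under rotations about the axis. Hence the components $h_+,h_\times,k_+,k_\times$ of $\hat h$ and $\hat k$ along them are scalars of mode $l$. We have $\hat h=h_+\mathsf E_++h_\times\mathsf E_\times$.

The constraint on $k$ implies that the component of $\hat k$ along $e_\varphi$ and the wave vector vanishes. A direct computation then gives

$$\widehat{\Delta h_{33}}=-\frac{q^2}{\sqrt2}\,h_+,\qquad(\partial_1k_{23}-\partial_2k_{13})^\wedge=-\frac{iq^2}{\sqrt2}\,\frac{k_\times}{w}.$$

Both left sides are transforms of distributions supported in the cylinder. Therefore (27) applies to the two functions whose transforms are $h_+$ and $k_\times/w$. Using it for $h$ in the first polarization and for $k$ in the second, we obtain

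$$\Big|\int(v\kappa+\Omega l)\big(\bar k_+h_++\bar k_\times h_\times\big)\Big|\le\|k_+\|\,\|wh_+\|+\|k_\times\|\,\|wh_\times\| .$$

The Cauchy–Schwarz inequality and Parseval's identity give (25).

## VI. The calculation of the boundary integral

We are now in a position to prove (7). Suppose that it fails. Then there is a sequence of $\varepsilon_j$-admissible data with

$$\oint_Sp(\nu,Y)\,dA>8\pi m_j+j\varepsilon_j^2 . \tag{28}$$

We drop the index $j$ from the fields. The left side is at most $C\varepsilon$, so $\varepsilon$, $m$ and $\lambda$ tend to zero.

Fix $s$ with $\max_B|Y|<s<1$, and put $Y'=Y/s$. By (16), $|Y'(x)|\le1$ on $\Sigma$ for large $j$. We use (12) with $Y'$ in place of $Y$, and write $\Lambda'=\Lambda/s$. By (12), (15) and (24), the left side of (28) is at most $C\lambda^2$. Hence

$$\varepsilon/\lambda\to0,\qquad m/\lambda^2\to1 . \tag{29}$$

### A. Passage to the limit

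We regard a field on $G$ as a field on $\mathbb R^3$ by transferring it from $G'$ to $x(G')$ and setting it to zero elsewhere. Along a subsequence,

$$(\xi,n)\to(\bar\xi,\bar n)\ \text{ in }L^2_{\rm loc},\qquad(\partial\xi,\ \partial n,\ K/\lambda,\ L/\lambda)\rightharpoonup(\partial\bar\xi,\ \partial\bar n,\ k,\ \bar L)\ \text{ in }L^2 . \tag{30}$$

To justify this, let $u$ be a component of $(\xi,n)$, and sum its values over all preimages in $G$. The distributional derivative of this sum is the corresponding sum for $\partial u$, plus a measure coming from $\partial G$. By (20), the mass of that measure is $O(\lambda^3)$. By (20) and (22), both sums differ from the transferred fields by $O(\lambda^3)$ in $L^1$.

Compactness in $BV_{\rm loc}$ gives convergence in $L^1_{\rm loc}$ and identifies the weak limits of the derivatives. The weak $L^6$ bound in (22) improves the convergence to $L^2_{\rm loc}$ and shows that $\bar\xi,\bar n\in\dot H^1$. The remaining limits exist by (10). By (16), $k$ is supported in $B$.

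In the coordinates $x$, the metric on $G$ is

$$g_{ab}=N^{-2}(\delta_{ca}+\lambda\xi_{ca})(\delta_{cb}+\lambda\xi_{cb}).$$

Since $\lambda\xi$ and $\lambda n$ are bounded and tend to zero in measure, the Christoffel symbols divided by $\lambda$ converge weakly to

$$\gamma^a_{ib}=\tfrac12(\partial_ih_{ab}+\partial_bh_{ai}-\partial_ah_{ib}),\qquad h=\bar\xi+\bar\xi^{\,T}-2\bar n\,\delta .$$

Moreover,

$$\bar L_{iab}=\partial_i\bar\xi_{ab}-\gamma^a_{ib}. \tag{31}$$

### B. The limiting equations

First multiply (8) by $\varphi(x)$, where $\varphi\in C_c^\infty(\mathbb R^3)$. This gives

$$\int_M\partial_a\varphi(x)\,\langle dx^a,dN\rangle\,dV=O(\lambda^2).$$

The sets $D$ and $G\setminus G'$ contribute $O(\lambda^3)$, by (10), (20) and (21). Dividing by $\lambda$, we find $\Delta\bar n=0$, and so $\bar n=0$.

The equations $\Delta x^a=0$ and $\operatorname{div}\theta^a=0$ give $\gamma^a_{ii}=0$ and $\bar L_{iai}=0$. That is,

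$$\partial_bh_{ab}=\tfrac12\partial_a\operatorname{tr}h,\qquad\partial_b\bar\xi_{ab}=0 .$$

It follows that $\Delta\operatorname{tr}h=4\,\partial_a\partial_b\bar\xi_{ab}=0$. Hence $\operatorname{tr}h=0$, and $h$ is transverse and traceless.

Next use (11) with a compactly supported vector field $\varphi$. The left side is $O(\varepsilon)=o(\lambda)$, and the term in square brackets contributes $O(\lambda^2)$. The last term is treated as above. We conclude that $\bar p=k-(\operatorname{tr}k)\delta$ is divergence free on all of $\mathbb R^3$.

Finally, let $U$ be a closed ball in $\mathbb R^3\setminus B$. By (14), a subsequence of $(x-y)/\lambda$ converges weakly in $W^{1,3}(U)$ to some $\zeta$. By (6) and (29), in the coordinates $y$,

$$\lambda^{-1}\big(\langle dx^a,dx^b\rangle-\delta^{ab}\big)\rightharpoonup\partial_a\zeta_b+\partial_b\zeta_a\quad\text{in }L^{3/2}(U).$$

On the other hand, $x\to y$ uniformly on $U$, and $U\setminus G'$ has measure tending to zero by (14) and (20). Changing variables from $y$ to $x$ and using (30), we see that the same expression tends to $-h_{ab}$.

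So $h$ is pure gauge outside $B$, and its linearized Ricci tensor $-\frac12\Delta h$ vanishes there. The pair $(k,h)$ thus has the properties required in Sec. V.

### C. The sign of the limit

In (12) we discard the nonnegative integrand $NF$ outside $G'$. On $G'$ the density of $N\,dV$ with respect to $d^3x$ is bounded and tends to one in measure. The integral of a nonnegative quadratic form is weakly lower semicontinuous. The spin term (23) converges, because it pairs a strongly convergent sequence with a weakly convergent one. Using also (15) and (29), we obtain

$$\liminf\lambda^{-2}\Big(8\pi m-\oint_Sp(\nu,Y')\,dA\Big)\ge Q, \tag{32}$$

where

$$Q=\int_{\mathbb R^3}\Big(\tfrac12|k|^2+\tfrac12\|\bar L\|^2-k_{ib}Y'_a\bar L_{iab}+\Lambda'_{ab}\bar\xi_{bc}\,\bar p_{ca}\Big).$$

Write $\bar\xi=\frac12h+\sigma$ with $\sigma$ skew. Then (31) becomes

$$\bar L_{iab}=\partial_i\sigma_{ab}+\tfrac12(\partial_ah_{ib}-\partial_bh_{ia}).$$

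Since $h$ is transverse,

$$\int\|\bar L\|^2=\tfrac12\int|\partial\sigma|^2+\tfrac14\int|\partial h|^2 .$$

Because $\bar L_{iai}=0$, we may replace $k$ by $\bar p$ in the third term of $Q$. Integrating by parts with $\operatorname{div}\bar p=0$ gives

$$-\int\bar p_{ib}Y'_a\bar L_{iab}=\int\Big(-\tfrac12\bar p_{ib}Y'_a\partial_ah_{ib}-\Lambda'_{ab}\sigma_{bc}\,\bar p_{ca}+\tfrac12\Lambda'_{ab}h_{bc}\,\bar p_{ca}\Big).$$

When the last term of $Q$ is added, $\sigma$ cancels and the remaining terms combine into $-\frac12\int\bar p\cdot\mathcal L_{Y'}h$. Since $\mathcal L_{Y'}h$ is traceless, $\bar p$ may be replaced by $k$ again. By (25),

$$Q\ge\tfrac12\|k\|^2+\tfrac18\|\partial h\|^2-\tfrac12\int k\cdot\mathcal L_{Y'}h\ge\tfrac12\Big(\|k\|-\tfrac12\|\partial h\|\Big)^2\ge0 .$$

But by (28) and (29), the left side of (32) is at most $8\pi(1-1/s)<0$. This contradiction proves (7). With the reduction of Sec. II, we have established the following.

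**Theorem.** *Let $B$ be a compact convex body in $\mathbb R^3$ with smooth boundary of positive Gauss curvature. Let $Y$ be a Euclidean Killing vector, and let $s>\max_B|Y|$. There is a constant $C=C(B,Y,s)$ with the following property. Every smooth, compact, connected, oriented data set $(\Sigma,g,K)$ that obeys (2), has $H_2(\Sigma;\mathbb Z)=0$, and has boundary isometric to $\partial B$ satisfies*

$$|P(Y)|\le sE+C\varepsilon^2,$$

*with $E$, $P(Y)$ and $\varepsilon$ given by (3) and (4).*

If the reference observer $\partial_t+Y$ is timelike on $B$, we may take $s<1$. The boundary term then obeys

$$E-P(Y)\ge(1-s)E-C\varepsilon^2 .$$

If $B$ lies within distance $a$ of an axis, the angular momentum $J=P(\partial_\varphi)$ about that axis obeys

$$|J|\le(a+\eta)E+C_\eta\,\varepsilon^2\qquad\text{for every }\eta>0 . \tag{33}$$

## VII. The sharpness of the estimate

Both examples use the conformal method. Let $K_0$ be traceless, and put $g=\phi^4\delta$ and $K=t\phi^{-2}K_0$. Then

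$$R=-8\phi^{-5}\Delta\phi,\qquad|K|^2=t^2\phi^{-12}|K_0|^2,\qquad|\operatorname{div}K|=t\phi^{-8}|\operatorname{div}K_0| .$$

The flux of $K$ along a vector field is $t$ times the flat flux of $K_0$.

### A. The threshold

Suppose that $0<s<\max_B|Y|$. Choose a constant unit vector $e$, and a nonzero bump function $\chi\ge0$ supported in the interior of $B$ at points where $e\cdot Y>s$. Solve $\operatorname{div}K_0=\chi e$, with $K_0$ the traceless symmetrized derivative of a vector field vanishing on $\partial B$. Then solve

$$-8\Delta\phi=2t\chi+t^2|K_0|^2,\qquad\phi|_{\partial B}=1 .$$

Since $\phi\ge1$, these maximal data obey (2). The boundary metric is unchanged, and $H=H_0+4\partial_\nu\phi$. Hence $\varepsilon=O(t)$ and

$$8\pi\big(P(Y)-sE\big)=t\int_B\chi\,(e\cdot Y-s)+O(t^2).$$

The integral is positive, so (1) fails for every $C$ when $t>0$ is small. In particular, the boundary term can be negative at first order whenever the shift is longer than the lapse somewhere on $B$.

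### B. The quadratic term

Let $B$ be the unit ball and $Y=\partial_\varphi$. For an integer $n\ge2$ put

$$\zeta=\operatorname{Re}(y^1+iy^2)^n,\qquad W=n^{-3/2}\partial_\varphi\zeta,\qquad K_0=\partial^2W .$$

Since $W$ is harmonic, $K_0$ is transverse and traceless. Below, $\zeta$ is restricted to the unit sphere, $\|\zeta\|$ is its $L^2$ norm there, and the remainders may depend on $n$.

Let $B_t$ be the domain bounded by the radial graph $|y|=1+t\zeta$. Its boundary metric is $(1+t\zeta)^2$ times the round metric, up to $O(t^2)$. By uniformization there are a parametrization $\iota$ of $\partial B_t$ and a function $\phi$ on $\partial B_t$ such that $\iota^*(\phi^4\delta)$ is exactly the unit round metric, with

$$\iota(y)=(1+t\zeta)y+O(t^2),\qquad\phi^2=1-t\zeta+O(t^2).$$

Extend $\phi$ to $B_t$ by solving $-8\Delta\phi=t^2|K_0|^2\phi^{-7}$. This gives maximal vacuum data with $\varepsilon=O(t)$.

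Let $H_\delta$ and $dA$ be the Euclidean mean curvature and area element of $\partial B_t$. The total mean curvature in the metric $g$ is

$$\oint H_\delta\,\phi^2\,dA+4\int_{B_t}\big(|\nabla\phi|^2+\phi\Delta\phi\big).$$

We use $\oint\phi^4dA=4\pi$ and $H_\delta=2-t(\Delta_{S^2}\zeta+2\zeta)+O(t^2)$, together with the expansions

$$|\partial B_t|=4\pi+t^2\!\oint\big(\zeta^2+\tfrac12|\nabla\zeta|^2\big)+O(t^3),\qquad\oint H_\delta\,dA=8\pi+t^2\!\oint|\nabla\zeta|^2+O(t^3).$$

They give

$$\oint H_\delta\,\phi^2\,dA=8\pi-\tfrac12t^2\oint|\nabla\zeta|^2+O(t^3).$$

Now $\oint|\nabla\zeta|^2=n(n+1)\|\zeta\|^2$ and $\int_B|K_0|^2=(n-1)(2n+1)\|\zeta\|^2$. Dropping the term $|\nabla\phi|^2$, we get

$$8\pi E\le\tfrac12(3n^2-1)\|\zeta\|^2t^2+O(t^3).$$

The shift on $\partial B_t$ is $\iota_*\partial_\varphi=\partial_\varphi+t(\partial_\varphi\zeta)\,y+O(t^2)$. The flux of $K_0$ along the flat Killing vector $\partial_\varphi$ vanishes, so

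$$8\pi J=t^2\oint K_0(y,y)\,\partial_\varphi\zeta+O(t^3)=n^{3/2}(n-1)\|\zeta\|^2t^2+O(t^3).$$

Given any $s>0$, choose $n$ large. Then $J-sE\ge c\,\varepsilon^2$ for some $c>0$ and all small $t$. Thus no inequality $|J|\le sE$ holds, with any constant $s$, even for vacuum data arbitrarily close to flat. Nor can the error in (1) be replaced by $o(\varepsilon^2)$.

## VIII. Conclusions and remarks

The positivity of the Brown–York boundary term has been extended to shifts that are arbitrary Euclidean Killing vectors, so that momentum and angular momentum are included. Up to an error quadratic in the boundary data, the term is nonnegative when the reference observer is timelike on the region. It can be negative at first order when that observer is spacelike somewhere. For rotations this is Møller's bound (33) with its sharp constant. The exact positivity that one might expect from [7] is false for this boundary term, for every nonzero angular velocity.

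The interior is subject only to (2) and to the topological hypothesis. It may contain trapped surfaces and regions of arbitrarily large curvature or volume. Such regions enter the proof through the nonnegative form $F$, and by (21) their contribution to the spin term is negligible. Inequality (7) gives the corresponding bound for the ADM mass of any asymptotically flat extension that is nearly flat outside $S$.

Some questions are not settled here. The constant $C$ comes from a compactness argument and is not explicit. Condition (2) is stronger than the dominant energy condition on slices that are not maximal. The hypothesis $H_2(\Sigma;\mathbb Z)=0$, which is used only for (13), excludes wormholes. Finally, the lapse has been kept constant, so the center of mass is not included.

## References

[1] R. Schoen and S.-T. Yau, Commun. Math. Phys. **65**, 45 (1979); **79**, 231 (1981).

[2] E. Witten, Commun. Math. Phys. **80**, 381 (1981); T. Parker and C. H. Taubes, Commun. Math. Phys. **84**, 223 (1982).

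[3] J. D. Brown and J. W. York, Phys. Rev. D **47**, 1407 (1993).

[4] Y. Shi and L.-F. Tam, J. Differential Geom. **62**, 79 (2002), arXiv:math/0301047.

[5] C.-C. M. Liu and S.-T. Yau, Phys. Rev. Lett. **90**, 231102 (2003); M.-T. Wang and S.-T. Yau, Commun. Math. Phys. **288**, 919 (2009).

[6] T.-K. A. Chow, *Quasilocal mass and rigidity for spin initial data sets*, arXiv:2612.15231.

[7] G. Y. Chee, J. Zhang and Y. Guo, *Boundary term, extended Witten identities and positivity of energy*, arXiv preprint (2005).

[8] L.-H. Huang, R. Schoen and M.-T. Wang, *Specifying angular momentum and center of mass for vacuum initial data sets*, arXiv:1008.4996.

[9] C. Møller, *On the definition of the centre of gravity of an arbitrary closed system in the theory of relativity*, Commun. Dublin Inst. Adv. Stud. A **5** (1949).

[10] S. Dain, *Bekenstein bounds and inequalities between size, charge, angular momentum and energy for bodies*, arXiv:1506.04159.

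[11] P. Anglada, M. E. Gabach-Clement and O. E. Ortiz, *Size, angular momentum and mass for objects*, arXiv:1612.08658; J. Jaracz and M. Khuri, Phys. Rev. D **97**, 124026 (2018).

[12] A. Alaee, M. Khuri and S.-T. Yau, *Geometric inequalities for quasi-local masses*, arXiv:1910.07081.

[13] P. T. Chruściel, D. Maerten and P. Tod, JHEP **11**, 084 (2006); P. T. Chruściel and P. Tod, *An angular momentum bound at null infinity*, arXiv:0706.4057.

[14] X. Zhang, Commun. Math. Phys. **206**, 137 (1999).

[15] S. Czimek and I. Rodnianski, arXiv:2210.09663; Y. Mao, S.-J. Oh and Z. Tao, arXiv:2308.13031.

[16] J. M. Nester, J. Math. Phys. **30**, 624 (1989); J. Frauendiener, Class. Quantum Grav. **8**, 1881 (1991).

[17] H. L. Bray, D. P. Kazaras, M. A. Khuri and D. L. Stern, arXiv:1911.06754, Theorem 1.2. For the formulation under the hypothesis $H_2=0$, see also S. Hirsch, D. Kazaras and M. Khuri, J. Differential Geom. **122**, 223 (2022).

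[18] C. Dong and A. Song, *Stability of Euclidean 3-space for the positive mass theorem*, arXiv:2302.07414.

[19] G. A. Burnett, J. Math. Phys. **30**, 90 (1989); S. R. Green and R. M. Wald, Phys. Rev. D **83**, 084020 (2011).

[20] L. M. Butcher, A. Lasenby and M. Hobson, *Localizing the angular momentum of linear gravity*, arXiv:1210.0831.

[21] P. Miao, Adv. Theor. Math. Phys. **6**, 1163 (2002).

[22] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems* (Princeton University Press, 1983), Ch. V, Lemma 3.1.
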